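\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\FF}{{\cal F}}

\begin{document}
\title{A short proof for the product dimension of clique factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q(s,r)$ be the product dimension of $r$ disjoint cliques of size $s$,
that is, the least number of proper colorings of this graph that between
them make every non-adjacent pair monochromatic. Alon and Alweiss proved,
by an iterated Markov chain construction, that $Q(s,r)=(1+o(1))\log_2 r$
for every fixed $s$. We give a short proof. The colorings are defined by
one explicit formula, and are verified by looking at an extreme point of a
subset of a grid. The same formula yields their theorem on covering
families in $Z_s^q$. A small change extends the asymptotic formula to all
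$s\le(\log_2 r)^{1-\delta}$, for any fixed $\delta>0$.
\end{abstract}

\section{Introduction}

A list of proper vertex colorings \emph{represents} a graph if each pair of
non-adjacent vertices is monochromatic in some coloring of the list. For
$s,r\ge2$, write $K_s(r)$ for the disjoint union of $r$ copies of $K_s$,
and $Q(s,r)$ for the length of a shortest list representing it. This is the
\emph{product dimension} of $K_s(r)$. (The general definition also asks
that no two vertices agree in all the colorings. Here that is automatic,
since no two vertices have the same neighborhood.)

Lov\'asz, Ne\v{s}et\v{r}il and Pultr \cite{LNP} (see also \cite{Al}) showed
that $Q(2,r)=\lceil\log_2(2r)\rceil$ and asked about larger cliques. For
fixed $s$ the answer was found by Alon and Alweiss \cite{AA}. The purpose
of this note is to give a simple proof of their theorem.

\begin{theo}[\cite{AA}]
\label{t11}
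If $s\ge2$ is fixed and $r\to\infty$, then $Q(s,r)=(1+o(1))\log_2 r$.
\end{theo}

Let $G$ be a finite abelian group. Call $\FF\subseteq G^q$ \emph{covering}
if, for all distinct $u,v\in\FF$, every element of $G$ is a coordinate of
$u-v$. For the cyclic group $G=Z_s$, this notion and the following
observation appear in \cite{AA}.

\begin{prop}
\label{p12}
If $|G|\ge s$ and $G^q$ contains a covering family of at least $r$ vectors,
then $Q(s,r)\le q$.
\end{prop}

The difficulty is to find covering families of size $(2-o(1))^q$. In
\cite{AA} this is done by the method of Gargano, K\"orner and Vaccaro
\cite{GKV1,GKV2}. Balanced words are partitioned into large classes, using
a random choice and Hall's theorem. The words are then strung together along
a Markov chain, and the process is repeated, with more differences covered
after each round.

Our construction covers all differences at once. Write
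$G=\{g_1,\ldots,g_t\}$. The vectors are the coefficient lists of the
products
\[
(g_1z_1+\cdots+g_tz_t)\cdot f(z_1,\ldots,z_t),
\]
where $f$ ranges over the polynomials with coefficients $0,1$ whose
exponents lie in a cube of side $n$. There are $2^{n^t}$ such vectors, of
length $(n+1)^t$, and for $G=Z_2^k$ they form a covering family. Checking
this takes a few lines, and it is all that Theorem \ref{t11} requires.

With one use of the pigeonhole principle, the construction also gives the
second theorem of \cite{AA}. Let $R(s,q)$ be the size of a largest covering
family in $Z_s^q$.

\begin{theo}[\cite{AA}]
\label{t13}
Let $q\ge s\ge2$.
\begin{enumerate}
\item $R(s,q)\le2^{q-1}$, with equality when $s=2$.
\item If $s$ is fixed and $q\to\infty$, then $R(s,q)\ge(2-o(1))^q$.
\end{enumerate}
\end{theo}

Alon and Alweiss also asked what happens when $s$ grows. For large primes
$s$, their argument gives $R(s,q)>(2-1/\log s)^q$ once
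$q>s^{(3+o(1))\log\log s}$. A variant of our construction lowers this
threshold to $s^{1+\epsilon}$ for any fixed $\epsilon>0$, and does not need
$s$ to be prime.

\begin{theo}
\label{t14}
For every $0<\delta<1$ there is a $c>0$ such that $R(s,q)\ge2^{q-q^{1-c}}$
for all sufficiently large $q$ and all $2\le s\le q^{1-\delta}$.
Consequently, $Q(s,r)=(1+o(1))\log_2r$ as $r\to\infty$, uniformly for
$2\le s\le(\log_2r)^{1-\delta}$.
\end{theo}

Growing $s$ has been studied in connection with prophet inequalities.
Saxena, Velusamy and Weinberg \cite{SVW} used the construction of \cite{AA}
to prove $Q(p,p^p)\le p^{2-\Omega(1/\log\log p)}$, and Fotakis, Platanos
and Tolias \cite{FPT} recently obtained $Q(p,p^p)=p^{1+o(1)}$. The latter
estimate also follows from Theorem \ref{t14}. We have seen its statement
but not the construction behind it, and so do not claim that the two
constructions are unrelated.

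Several of the ideas below have earlier sources. The Markov chain argument,
as presented in \cite{AA}, extracts one kind of difference from the first
place where two words disagree and another from the last. We index the
letters by a grid, which offers an extreme place in each of $t$ directions.
That an extreme term of a product of polynomials cannot cancel is the
classical fact behind Ostrowski's theorem on Newton polytopes. Corners play
a similar role in multidimensional symbolic dynamics; see \cite{Sa}. The
use of lattice points on a sphere in the proof of Theorem \ref{t14} is
borrowed from Behrend \cite{Be}.

Section 2 recalls the proofs of Proposition \ref{p12} and of the lower
bound on $Q(s,r)$. Section 3 contains the construction. The proof of
Theorem \ref{t11} is complete at the end of Section 3.1, and the next two
subsections treat Theorems \ref{t13} and \ref{t14}. We close with some
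remarks in Section 4. Throughout, $[n]=\{1,\ldots,n\}$.

\section{Preliminaries}

Both arguments in this section are known. They are included to keep the
note self-contained.

\begin{proof}[Proof of Proposition \ref{p12}]
Index the cliques by $r$ vectors of the family, and the vertices of each
clique by $s$ distinct elements of $G$. In the $k$th coloring, give vertex
$a$ of clique $u$ the color $u_k+a$. Each of these $q$ colorings is proper.
If $u\ne v$, then vertex $a$ of clique $u$ and vertex $b$ of clique $v$
share a color whenever $u_k-v_k=b-a$, and such a $k$ exists because the
family is covering.
\end{proof}

\begin{lemma}[\cite{LNP}]
\label{l21}
For all $s,r\ge2$ we have $Q(s,r)\ge\log_2(2r)$.
\end{lemma}

\begin{proof}
Let $c_1,\ldots,c_q$ represent $K_s(r)$, with integers as colors. Choose
two vertices from each clique, and form the real matrix
\[
M(u,w)=\prod_{k=1}^q\bigl(c_k(u)-c_k(w)\bigr)
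\]
indexed by these $2r$ vertices. An entry is nonzero exactly when $u$ and
$w$ are adjacent. Thus $M$ has one nonzero entry in each row and column,
and its rank is $2r$. Expanding the product writes $M$ as a sum of $2^q$
matrices of rank at most one, so $2r\le2^q$.
\end{proof}

\section{Covering families}

\subsection{The construction}

Let $G=\{g_1,\ldots,g_t\}$ be an abelian group of order $t\ge2$, and let
$e_1,\ldots,e_t$ be the standard basis of $Z^t$. To each set
$A\subseteq[n]^t$ assign a vector $v_A$ over $G$, with coordinates indexed
by the points $x\in[n+1]^t$:
\begin{equation}
\label{e1}
v_A(x)=\sum_{j\,:\;x-e_j\in A}g_j .
\end{equation}

\begin{lemma}
\label{l31}
Suppose that $y\in A\setminus B$, and that no point of the symmetric
difference $A\triangle B$ has a larger $i$th coordinate than $y$. Then
\[
v_A(y+e_i)-v_B(y+e_i)=g_i .
\]
\end{lemma}

\begin{proof}
Put $x=y+e_i$. Since $x-e_i=y$, the term $g_i$ occurs in the sum $v_A(x)$
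but not in $v_B(x)$. For $j\ne i$ the point $x-e_j$ has $i$th coordinate
$y_i+1$, so it lies in both of $A,B$ or in neither. Hence all other terms
cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t11}]
Fix a power of two $t=2^k\ge s$, and take $G=Z_2^k$. Given distinct
$A,B\subseteq[n]^t$ and $i\in[t]$, choose $y\in A\triangle B$ with $y_i$ as
large as possible. By Lemma \ref{l31}, with $A$ and $B$ interchanged if
necessary, $v_A-v_B$ has a coordinate equal to $g_i$ or $-g_i$. In $Z_2^k$
these are the same element. So the $2^{n^t}$ vectors $v_A$ are distinct and
form a covering family. Taking $n=\lceil(\log_2r)^{1/t}\rceil$, we get from
Lemma \ref{l21} and Proposition \ref{p12} that
\[
\log_2(2r)\le Q(s,r)\le(n+1)^t=(1+o(1))\log_2r. \qedhere
\]
\end{proof}

\subsection{Cyclic groups}

In $Z_s$ the sign matters, so the extreme point has to lie in
$A\setminus B$. As in \cite{AA}, we control signs by the fact that, of two
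distinct sets of equal size, neither contains the other.

\begin{proof}[Proof of Theorem \ref{t13}]
If $r=R(s,q)\ge2$, then $\log_2(2r)\le Q(s,r)\le q$ by Lemma \ref{l21} and
Proposition \ref{p12}. This gives the bound in part 1. For $s=2$ it is
attained by the vectors with first coordinate $0$.

For part 2, use (\ref{e1}) with $G=Z_s$, $t=s$ and
$n=\lfloor q^{1/s}\rfloor-1$, and pad the vectors with zeros to length $q$.
The \emph{profile} of $A\subseteq[n]^s$ records how many of its points lie
on each of the $sn$ hyperplanes $y_i=a$, where $i\in[s]$ and $a\in[n]$.

Let $A\ne B$ have the same profile, and fix $i$. Take the largest $a$ for
which the hyperplane $y_i=a$ meets $A\triangle B$. Its intersections with
$A$ and $B$ are distinct and of equal size, so it contains a point of
$A\setminus B$. By Lemma \ref{l31}, $g_i$ is a coordinate of $v_A-v_B$.
Hence the sets with any one profile give distinct vectors forming a
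covering family. There are at most $(q+1)^{sn}$ profiles, and
$n\le\sqrt q$, so the most common profile yields
\[
\log_2R(s,q)\ge n^s-sn\log_2(q+1)=(1-o(1))q. \qedhere
\]
\end{proof}

\subsection{Growing $s$}

The vectors $e_j$ may be replaced by any distinct lattice points on a
sphere. This keeps the dimension of the grid bounded as $s$ grows.

\begin{proof}[Proof of Theorem \ref{t14}]
Fix an integer $d>2/\delta$, so that $d\ge3$, and put
\[
\gamma=\frac1d-\frac{1-\delta}{d-2}=\frac{\delta-2/d}{d-2}>0,\qquad
m=\bigl\lceil(ds)^{1/(d-2)}\bigr\rceil,\qquad
n=\lfloor q^{1/d}\rfloor-m .
\]
Implied constants below depend only on $\delta$ and $d$. Since
$s\le q^{1-\delta}$, we have $m=O(q^{1/d-\gamma})$. Thus $n\ge1$ for large
$q$, and $n^d=q-O(q^{1-\gamma})$.

The squared Euclidean norm takes at most $dm^2$ values on $[m]^d$. As
$m^{d-2}/d\ge s$, there are distinct points $p_1,\ldots,p_s\in[m]^d$ of
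equal norm. For $j\ne i$ they satisfy
\begin{equation}
\label{e2}
\langle p_i-p_j,\,p_i\rangle=\tfrac12\|p_i-p_j\|^2>0 .
\end{equation}
Write $Z_s=\{g_1,\ldots,g_s\}$. For $A\subseteq[n]^d$ and $x\in[n+m]^d$ set
\[
v_A(x)=\sum_{j\,:\;x-p_j\in A}g_j ,
\]
and pad $v_A$ with zeros to length $q$. The profile of $A$ now counts its
points on each hyperplane $\langle y,p_i\rangle=a$, where $i\in[s]$ and
$a\in[dmn]$.

Let $A\ne B$ have the same profile, and fix $i$. As before, the maximum of
$\langle\,\cdot\,,p_i\rangle$ on $A\triangle B$ is attained at some
$y\in A\setminus B$. By (\ref{e2}), none of the points $y+p_i-p_j$ with
$j\ne i$ lies in $A\triangle B$, so $v_A(y+p_i)-v_B(y+p_i)=g_i$. Each
profile therefore gives a covering family. Since
$smn\le q^{1-\delta+2/d}\le q^{1-\gamma}$, the most common profile yields
\[
\log_2R(s,q)\ge n^d-sdmn\log_2(q+1)\ge q-O(q^{1-\gamma}\log q).
\]
This proves the first assertion with $c=\gamma/2$.

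For the second, fix $\epsilon>0$ and let
$q=\lceil(1+\epsilon)\log_2r\rceil$. If $r$ is large, then
$R(s,q)\ge2^{q-q^{1-c}}\ge r$ for all $2\le s\le(\log_2r)^{1-\delta}$.
Hence $\log_2(2r)\le Q(s,r)\le q$ for all these $s$.
\end{proof}

\section{Concluding remarks and open problems}

As noted in \cite{AA}, $Q(s,r)\ge s$: a vertex must share a color with each
of the $s$ vertices of another clique, and one coloring accounts for at
most one of them. So the exponent $1-\delta$ in the range
$s\le(\log_2r)^{1-\delta}$ cannot be replaced by any constant larger
than $1$.

Since $Q(s,r)$ is nondecreasing in $r$, Theorem \ref{t14} with
$\log_2r=\lceil s^{1/(1-\delta)}\rceil$ and $\delta$ arbitrarily small
gives
\[
s\le Q(s,2^s)\le Q(s,s^s)\le s^{1+o(1)},
\]
which recovers the estimate of \cite{FPT} quoted in the introduction. We do
not know whether $Q(s,2^s)=O(s)$, or whether the formula of Theorem
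\ref{t11} holds whenever $s=o(\log r)$.

Finally, Alon and Alweiss conjectured that for fixed $s\ge3$ the ratio
$2^q/R(s,q)$ grows like a power of $q$. The boundary of our grid already
costs a factor that is exponential in a power of $q$, so the construction
does not reach this precision.

\end{document}
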